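\documentclass[12pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Doubly Stochastic Yule Cascades: A one-step proof of the non-explosion criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dascaliuc, Pham, Thomann and Waymire (2021) proved a non-explosion criterion for doubly stochastic Yule cascades whose intensities are driven by a time-reversible Markov chain. We derive both parts of their theorem by iterating a single inequality between a vertex and its two children. The proof uses no reversibility, no invariant measure and no exponential rate of decay. As a complement, we show that in the reversible case the criterion remains true at the critical constant $1/2$, and that no larger constant is admissible.
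\end{abstract}

\section{Background, Motivation and Definitions}\label{background}

Several evolution equations with a quadratic nonlinearity can be solved by averaging over a binary branching process. This was done by McKean \cite{McKean} for the KPP equation, and by Le Jan and Sznitman \cite{LJS} for the Navier--Stokes equations in Fourier space. In the second setting a particle carries a random wave vector, which sets the rate at which it splits. Since the rates are unbounded, infinitely many splittings may take place in finite time, and the recursion defining the solution then fails to terminate. Dascaliuc, Pham, Thomann and Waymire \cite{PartI} introduced the following model to study this possibility.

Let $\T=\bigcup_{n\ge0}\{1,2\}^n$ be the binary tree, with root $\theta$. We write $|v|$ for the generation of a vertex $v$, $v|j$ for its ancestor in generation $j$, and $v*u$ for concatenation.

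\begin{definition}
Let $\{\tau_v\}_{v\in\T}$ be i.i.d.\ exponential variables of mean one, and let $\{\lambda_v\}_{v\in\T}$ be positive random variables independent of them. The family $\{\tau_v/\lambda_v\}_{v\in\T}$ is a \emph{doubly stochastic Yule (DSY) cascade}. Its \emph{explosion time} is
\[
\zeta=\sup_{n\ge0}\ \min_{|v|=n}\ \sum_{j=0}^n\frac{\tau_{v|j}}{\lambda_{v|j}},
\]
and the cascade is \emph{non-explosive} if $\zeta=\infty$ a.s.
\end{definition}

The main theorem of \cite{PartI} concerns intensities driven by a Markov chain with a reversible probability measure $\gamma$. Under a decay condition on the powers of an operator $T_a$, it gives non-explosion (a) from $\gamma$-almost every state, and (b) from every state whose one-step law is absolutely continuous with respect to $\gamma$. The proof there bounds $\E e^{-a\zeta}$ by a sum over a whole generation, identifies the resulting path integrals with powers of $T_a$, extracts an exponential rate, and applies Fatou's lemma a second time to reach (a). For (b), it conditions on the states of the two children and repeats the estimate for the re-rooted cascades.

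We know of no other proof of the full statement. The cut-set criterion of \cite{PartII} avoids reversibility, but it has different hypotheses, including conditional independence of sibling subtrees. Louhichi and Ycart \cite{LY} and Herv\'e, Louhichi and P\`ene \cite{HLP} control the mean population of a branching process with dependent lifetimes by a series of Laplace transforms along one line of descent. Their first-moment bound offers another way to (a), but the hypothesis of \cite{PartI} does not directly control that series at the initial states allowed in (b).

The proof given here consists of one induction (Lemma \ref{key}) and one integration (Theorem \ref{main}). Its ingredients are familiar. Bounding the largest of several exponentials by their sum is the first-moment method of Kingman \cite{Kingman} and Biggins \cite{Biggins}, and it drives the proof in \cite{PartI} as well. First-step analysis of explosion goes back to Reuter \cite{Reuter} for Markov chains; see Savits \cite{Savits} for branching Markov processes. The simplification comes from running the induction at all vertices at once, conditionally on their ancestors. This bounds every subtree by the same deterministic function of the state at its root. Parts (a) and (b) are then that one bound, read in generation zero and in generation one.

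Section \ref{typeM} fixes the setting. Section \ref{results} proves the theorem and then treats the critical case. Section \ref{nonbinary} covers random trees, and Section \ref{examples} shows by an example that the constant $1/2$ is optimal. Nothing after the proof of Theorem \ref{main} is needed for that theorem.

\section{Cascades of Type $(\mathcal M)$}\label{typeM}

Fix a measurable space $(S,\mathcal S)$, a transition probability $p(x,dy)$ on it, and a measurable function $\lambda:S\to(0,\infty)$.

\begin{definition}[\cite{PartI}]\label{defM}
A DSY cascade is of \emph{type $(\mathcal M)$} if $\lambda_v=\lambda(X_v)$, where $\{X_v\}_{v\in\T}$ is an $S$-valued family, independent of $\{\tau_v\}$, which along every path from the root is a Markov chain with transition probability $p$.
\end{definition}

No assumption is made on the joint law of different paths. For $a>0$ and bounded measurable $f$, put
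\[
Pf(x)=\int_S f(y)\,p(x,dy),\qquad g_a(x)=\frac{\lambda(x)}{a+\lambda(x)},\qquad T_af=g_a\,Pf .
\]
Thus $g_a(x)=\E e^{-a\tau_v/\lambda(x)}$. If $\F_v=\sigma(X_{v|0},\dots,X_v)$ records the states along the line of descent of $v$, the Markov property reads
\begin{equation}\label{markov}
\E[f(X_{v*i})\mid\F_v]=Pf(X_v),\qquad i=1,2.
\end{equation}

Let $\zeta_v$ be the explosion time of the subtree rooted at $v$, so that $\zeta_\theta=\zeta$. A path from $v$ continues through one of its two children, and the minima defining $\zeta_v$ increase with $n$. Hence
\begin{equation}\label{rec}
\zeta_v=\frac{\tau_v}{\lambda(X_v)}+\min(\zeta_{v*1},\zeta_{v*2}).
\end{equation}

\section{Main Results}\label{results}

\begin{lemma}[Key Lemma]\label{key}
For a cascade of type $(\mathcal M)$ and any $a>0$, $n\ge0$, $v\in\T$,
\[
\E[e^{-a\zeta_v}\mid\F_v]\le 2^nT_a^n1(X_v)\quad\text{a.s.}
\]
\end{lemma}

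\begin{proof}
The case $n=0$ is trivial. Suppose the bound holds for $n$ at every vertex, and write $f=2^nT_a^n1$. By \eqref{rec},
\[
e^{-a\zeta_v}\le e^{-a\tau_v/\lambda(X_v)}\big(e^{-a\zeta_{v*1}}+e^{-a\zeta_{v*2}}\big).
\]
The clock $\tau_v$ is independent of $(\F_v,\zeta_{v*1},\zeta_{v*2})$, so integrating it out turns the first factor into $g_a(X_v)$. Since $\F_v\subset\F_{v*i}$, the induction hypothesis and \eqref{markov} give
\[
\E[e^{-a\zeta_v}\mid\F_v]\le g_a(X_v)\sum_{i=1}^2\E[f(X_{v*i})\mid\F_v]=2T_af(X_v).\qedhere
\]
\end{proof}

The main theorem of \cite{PartI} is the case of the next result in which $\gamma$ is a reversible probability measure for $p$ and
\begin{equation}\label{old}
r(a):=\limsup_{n\to\infty}\ \langle1,T_a^n1\rangle_\gamma^{1/n}<\frac12 .
\end{equation}
Here $\langle f,h\rangle_\gamma=\int fh\,d\gamma$. By the root test, \eqref{old} implies \eqref{hyp} below.

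\begin{thm}\label{main}
Let $\gamma$ be any measure on $(S,\mathcal S)$, and suppose that for some $a>0$,
\begin{equation}\label{hyp}
\inf_{n\ge0}\ 2^n\langle1,T_a^n1\rangle_\gamma=0 .
\end{equation}
Then a cascade of type $(\mathcal M)$ with initial state $X_\theta=x$ is non-explosive
\begin{enumerate}
\item[\textup{(a)}] for $\gamma$-a.e.\ $x\in S$;
\item[\textup{(b)}] for every $x\in S$ such that $p(x,dy)\ll\gamma(dy)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $w=\inf_n2^nT_a^n1$. By \eqref{hyp}, $\int w\,d\gamma=0$, so $N=\{w>0\}$ is $\gamma$-null. By Lemma \ref{key}, $\E e^{-a\zeta_v}\le\E w(X_v)$. Hence $\zeta_v=\infty$ a.s.\ whenever $X_v\notin N$ a.s.

If $x\notin N$, take $v=\theta$; this proves (a). If $p(x,\cdot)\ll\gamma$, then $p(x,N)=0$, so we may take $v=1$ and $v=2$, and \eqref{rec} gives $\zeta=\infty$ a.s. This proves (b).
\end{proof}

\begin{remark}
At $v=\theta$, Lemma \ref{key} is essentially the combination of the two lemmas in \cite[Sec.\ 3]{PartI}. Having it at every vertex makes it unnecessary to identify the conditional law of a subtree, or to integrate the law of the cascade over its initial state. The exceptional set $N$ depends only on $p$, $\lambda$ and $a$. Taking all $v$ of generation $k$ shows that in (b) it suffices to have $p^{(k)}(x,\cdot)\ll\gamma$ for some $k\ge1$, where $p^{(k)}$ is the $k$-step transition probability.
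\end{remark}

Reversibility was not used above. When it is available, the strict inequality in \eqref{old} can be relaxed, by a standard spectral argument.

\begin{prop}\label{critical}
Let $p$ be reversible with respect to a probability measure $\gamma$, and let $Q_a=g_a^{1/2}Pg_a^{1/2}$ act on $L^2(\gamma)$. Then $r(a)=\|Q_a\|$. If $r(a)\le1/2$ for some $a>0$, the conclusions of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
The operator $Q_a$ is self-adjoint and preserves positivity, and
\begin{equation}\label{sym}
\langle1,T_a^{n+1}1\rangle_\gamma=\langle g_a^{1/2},Q_a^ng_a^{1/2}\rangle_\gamma .
\end{equation}
Thus $r(a)\le\|Q_a\|$. Conversely, let $\|f\|=1$ and $|f|\le Cg_a^{1/2}$ for some constant $C$. Jensen's inequality for the spectral measure of $f$, followed by \eqref{sym}, gives
\[
\|Q_af\|^{2n}\le\langle f,Q_a^{2n}f\rangle_\gamma\le C^2\langle1,T_a^{2n+1}1\rangle_\gamma .
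\]
So $\|Q_af\|\le r(a)$. Such $f$ are dense in the unit sphere because $g_a>0$. Hence $\|Q_a\|=r(a)$.

Now suppose $r(a)\le1/2$ and take $b>a$. Then $Q_b=hQ_ah$, where $h=(g_b/g_a)^{1/2}<1$ everywhere. Therefore $\|2Q_bf\|\le\|hf\|<\|f\|$ for $f\neq0$. So $2Q_b$ is a self-adjoint contraction for which neither $1$ nor $-1$ is an eigenvalue, and $(2Q_b)^n\to0$ strongly by the spectral theorem. By \eqref{sym}, condition \eqref{hyp} holds with $b$ in place of $a$.
\end{proof}

\section{Cascades on Non-binary Trees}\label{nonbinary}

The same induction covers the random trees considered in \cite[Sec.\ 4]{PartI}. Index the states and clocks by $\bigcup_{n\ge0}\mathbb N^n$, with the Markov property of Definition \ref{defM} along every path. Let $\cT$ be a random subtree containing $\theta$, independent of the states and clocks. Suppose its mean offspring numbers are bounded by $\mu<\infty$, in the sense that
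\[
\sum_{i\ge1}\PP(v*i\in\cT)\le\mu\,\PP(v\in\cT)\qquad\text{for all }v.
\]
Define $\zeta_v$ using only paths in $\cT$, with $\min\emptyset=\infty$. In particular, $\zeta_v=\infty$ for $v\notin\cT$.

\begin{prop}
In this setting Theorem \ref{main} holds with $\mu^n$ in place of $2^n$.
\end{prop}

\begin{proof}
Almost surely each vertex has finitely many children in $\cT$, so \eqref{rec} holds on $\{v\in\cT\}$ with the minimum taken over all $i\ge1$. We claim that
\[
\E[e^{-a\zeta_v}\mid\F_v]\le\PP(v\in\cT)\,\mu^nT_a^n1(X_v).
\]
For $n=0$ this follows from $e^{-a\zeta_v}\le\mathbf 1_{\{v\in\cT\}}$ and independence. The induction step is that of Lemma \ref{key}, with the sum over children contributing $\sum_i\PP(v*i\in\cT)\le\mu\,\PP(v\in\cT)$. Conclude as in Theorem \ref{main}, using all vertices of generation one for (b).
\end{proof}

\section{An Example}\label{examples}

Birth--death chains are among the examples in \cite{PartI}. With constant transition probabilities, their explosion threshold can be found exactly.

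\begin{example}[Birth--death intensities]\label{bd}
Let $S=\{1,2,\dots\}$, $\lambda(j)=j^2$, $0<\beta<1/2$ and $\delta=1-\beta$. Set $p(1,2)=1$, and $p(j,j+1)=\beta$, $p(j,j-1)=\delta$ for $j\ge2$. On the binary tree, let all children make their transitions independently. The chain has a reversible probability measure $\gamma$ which charges every state. Put $\rho=2\sqrt{\beta\delta}$; as $\beta$ varies, $\rho$ ranges over $(0,1)$. We show that the cascade is non-explosive from every state if and only if $\rho\le1/2$.

In the orthonormal basis $e_j=\gamma(\{j\})^{-1/2}\mathbf 1_{\{j\}}$, the matrix of $P$ is symmetric with zero diagonal. Its entries next to the diagonal are $\sqrt\delta,\rho/2,\rho/2,\dots$, and all others vanish. For real $u=\sum u_je_j$ and $a\ge4/\rho$,
\[
|\langle u,Pu\rangle_\gamma|\le u_1^2+u_2^2+\rho\sum_ju_j^2\le\rho\sum_j\frac{u_j^2}{g_a(j)} .
\]
Taking $u=g_a^{1/2}f$ gives $\|Q_a\|\le\rho$. The test vectors $n^{-1/2}(e_{n+1}+\dots+e_{2n})$, $n\to\infty$, give $\|Q_a\|\ge\rho$ for every $a>0$. By Proposition \ref{critical}, $\min_ar(a)=\rho$, and there is no explosion when $\rho\le1/2$. At $\rho=1/2$, condition \eqref{old} fails for every $a$.

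For $\rho>1/2$ we use an embedded Galton--Watson process, a usual device for branching random walks. Let $\sigma$ be the first time that a walk on $\mathbb Z$, stepping up with probability $\beta$ and down with probability $\delta$, exceeds its starting point. In terms of the Catalan numbers $C_k$, we have $\PP(\sigma=2k+1)=C_k\beta^{k+1}\delta^k$. Since $\rho^2>1/4$,
\[
\sum_n2^n\,\PP(\sigma=n)=2\beta\sum_kC_k\,\rho^{2k}=\infty .
\]
Choose $L$ with $m=\sum_{n\le L}2^n\PP(\sigma=n)>1$, and start from a state $x>L$.

Call a descendant of $v$ a \emph{successor} of $v$ if it lies within $L$ generations of $v$ and is the first vertex on its line from $v$ with state $X_v+1$. When $X_v>L$, the reflection at $1$ plays no role during these $L$ steps. The iterated successors of $\theta$ therefore form a Galton--Watson process of mean $m>1$, which survives with positive probability. On survival, let $s$ be the leftmost path containing infinitely many of them. It is determined by $\{X_v\}$, and
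\[
X_{s|n}\ge x+\lfloor n/L\rfloor-(L-1)>n/L .
\]
Given $\{X_v\}$, the total waiting time along $s$ has mean $\sum_nX_{s|n}^{-2}<\infty$. Hence $\PP(\zeta<\infty)>0$.
\end{example}

\section{Closing Remarks}

The criterion of \cite{PartI} depends on the Markov chain only through the one-step identity \eqref{markov}. The spectral radius and trace criteria of that paper, and their applications to the Bessel and KPP cascades, are obtained by verifying \eqref{old}, so they can be based on Theorem \ref{main} without change. For reversible chains, Proposition \ref{critical} and Example \ref{bd} show that $r(a)\le1/2$ is sufficient for non-explosion, and that $1/2$ cannot be replaced by any larger constant.

\end{document}
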